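\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Nat}{\mathbb N}
\newcommand{\U}{\ensuremath{\mathsf U}}
\newcommand{\logic}{\textup{MSO+}\ensuremath{\mathsf{U^{br}}}}
\newcommand{\restr}{{\restriction}}
\newcommand{\val}{\mathit{val}}
\newcommand{\own}{\mathit{own}}
\newcommand{\Core}{\mathit{Core}}
\newcommand{\Mark}{\mathit{Mark}}
\newcommand{\wt}{\mathit{wt}}
\newcommand{\cnt}{\mathit{cnt}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ll}{\mathcal L}
\newcommand{\otyp}{\mathsf o}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Recursion Schemes and a Basis Theorem\\ for MSO with the \U{} Quantifier}
\author{Claude}
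\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Rabin's basis theorem, every satisfiable MSO sentence about infinite trees holds in a regular tree.
This fails once the unbounding quantifier \U{} is added.
We show that it becomes true again when regular trees are replaced by trees generated by higher-order recursion schemes.
Our logic is full MSO extended by \U{} over tuples of sets, with the single restriction that the parameters of \U{} are finite sets or branches.
We prove that its satisfiability problem is decidable, and that every satisfiable sentence has a model generated by a computable scheme of order $3$.

In particular, winning strategies in games with WMSO+\U{} winning conditions can be implemented by functional programs of order $3$.
\end{abstract}

\section{Introduction}

\emph{Higher-order recursion schemes} (\emph{schemes}, for short) are simply-typed functional programs that generate infinite trees.
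Schemes of order $0$ generate the regular trees, schemes of order $1$ correspond to pushdown automata, and higher orders correspond to collapsible pushdown automata~\cite{KNU02,HMOS08}.
All these trees have decidable MSO theories~\cite{Ong06}.

Two classical theorems of Rabin concern MSO over infinite trees.
The first says that satisfiability is decidable~\cite{Rab69}.
The second, the \emph{basis theorem}, says that every satisfiable sentence has a regular model~\cite{Rab72}.
The basis theorem turns a decision procedure into a synthesis procedure.
For example, it yields finite-state winning strategies in $\omega$-regular games~\cite{BL69}.

Bojańczyk~\cite{Boj04} extended MSO by the quantifier \U, where $\U X.\phi$ states that there is no bound on the size of finite sets $X$ satisfying $\phi$.
The unrestricted extension is undecidable~\cite{BPT16}, and its fragments have been studied along two lines.
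One concerns satisfiability.
It is decidable for the weak logic WMSO+\U{} over words~\cite{Boj11} and trees~\cite{BT12}, and also for WMSO+\U P, which adds quantification over infinite paths~\cite{Boj14}.
The other concerns model checking of schemes.
Parys~\cite{Par20} proved decidability for MSO+$\mathsf{U^{fin}}$, where infinite sets can be quantified freely but the parameters of \U{} have to be finite.
Badyl and Parys~\cite{BP24} did the same for a weak logic in which \U{} binds a tuple of simultaneously large sets, and showed that tuples add expressive power.

To our knowledge, neither line has a counterpart of the basis theorem.
Regular trees do not suffice: the sentence ``the leftmost branch is labeled by $a^{n_1}ba^{n_2}b\cdots$ with $n_i$ unbounded'' has no regular model.
In this paper we show that schemes are the missing class of models.
We work with a logic, \logic, that contains all the decidable fragments listed above.
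It has unrestricted quantification over infinite sets and the quantifier \U{} over tuples, and it requires only that the parameters of \U{} be finite sets or branches.

\begin{thm}\label{thm:main}
It is decidable whether a given \logic{} sentence holds in some infinite tree.
If it does, one can construct a scheme of order at most $3$ generating such a tree.
\end{thm}

The order does not depend on the sentence, in particular not on the nesting depth of \U.
It cannot be lowered to $1$; we do not know whether it can be lowered to $2$.

The closest earlier result is the decidability of WMSO+\U P~\cite{Boj14}, proved using profinite trees.
That result allows an outermost block of existential set quantifiers, and MSO subformulae without \U.
Our logic additionally allows tuples, and \U{} under arbitrary alternation of set quantifiers.
The main contribution, however, is the second part of Theorem~\ref{thm:main}, which to our knowledge is new already for WMSO+\U.
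The proof also connects the two lines of research, since it reduces satisfiability with \U{} to ordinary MSO model checking of a scheme of order~$2$.

We rely on three earlier tools: the composition method~\cite{She75}, Colcombet's forward Ramseyan splits~\cite{Col07}, and the logical closure properties of schemes~\cite{Ong06,BCOS10,CS12}.
No previous decidability result about \U{} is used.
Some ideas are borrowed as well.
Counters that have to be bounded between cuts come from the automata of~\cite{BT12,Boj14}.
Keeping only the oldest among equivalent objects is familiar from determinization of $\omega$-automata~\cite{Saf88}.

Section~\ref{sec:prelim} contains definitions and the results that we cite.
In Section~\ref{sec:counters} we translate sentences into conditions on counters.
In Section~\ref{sec:main} we satisfy these conditions by a scheme, which proves Theorem~\ref{thm:main}.
Section~\ref{sec:ext} discusses consequences.

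\section{Preliminaries}\label{sec:prelim}

\subsection*{Trees.}

Unless stated otherwise, a \emph{tree} $T$ is a labeling of $\{0,1\}^*$ by letters of a finite alphabet.
Other trees of bounded arity can be encoded in such trees.
We write $u\le v$ if $u$ is a prefix of $v$.
Then $u$ is \emph{above} $v$ and $v$ is \emph{below} $u$; both notions are non-strict.
The depth of $u$ is $|u|$, and intervals such as $(u,v]$ refer to $\le$.
A \emph{branch} is the set of nodes of an infinite path starting in the root $\epsilon$.

By $T\restr_u$ we denote the subtree at $u$.
For $u<v$, the \emph{context} $T[u,v]$ is $T\restr_u$ with $T\restr_v$ replaced by a hole, and its \emph{spine} is $[u,v)$.
An \emph{expansion} of $T$ is obtained by adding components, from finite sets, to the labels.
Formulae about $T$ are also evaluated in its expansions, where they ignore the new components.

\subsection*{Higher-order recursion schemes.}

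\emph{Sorts} are built from $\otyp$ using $\to$.
The order of $\otyp$ is $0$, and the order of $\alpha\to\beta$ is the maximum of the order of $\beta$ and one plus the order of $\alpha$.
A \emph{scheme} has finitely many sorted nonterminals, including a starting one of sort $\otyp$, and one rule $F\,x_1\cdots x_n\to K$ for every nonterminal $F$.
Here $K$ is a term of sort $\otyp$ built by application from the $x_i$, nonterminals, and node constructors $a\langle K_1,\dots,K_r\rangle$.
Rewriting from the starting nonterminal produces, in the limit, the \emph{generated tree}, whose nodes can have different arities.
The \emph{order} of a scheme is the maximal order of a sort of its nonterminal.
We use two facts; see~\cite{BCOS21} for a detailed account.

\begin{fact}[model checking and selection \cite{Ong06,CS12}]\label{fact:selection}
Given a scheme of order $n$ generating a tree $T$, and an MSO formula $\phi(X_1,\dots,X_k)$, one can decide whether some sets of nodes satisfy $\phi$ in $T$.
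If so, one can construct a scheme of order $n$ generating $T$ with some such sets marked in the labels.
\end{fact}

\begin{fact}[unfolding \cite{BCOS10}]\label{fact:unfolding}
Let $T$ be generated by a scheme of order $n$.
Let $G$ be a rooted graph on a set of nodes of $T$, defined in $T$ by MSO formulae, in which every vertex has one label, one $0$-successor, and one $1$-successor.
Then one can construct a scheme of order $n+1$ generating the unfolding of $G$.
\end{fact}

\subsection*{The logic.}

The logic \logic{} has variables for arbitrary sets of nodes, for finite sets, and for branches.
Nodes are treated as singleton finite sets.
Formulae are built from the usual atomic formulae (labels, left and right child, inclusion) using Boolean connectives, existential quantifiers of all three kinds, and the construct
\[
	\U(X_1,\dots,X_k).\phi\,.
\]
It holds if for every $n\in\Nat$ there are finite sets $X_1,\dots,X_k$, each of size at least $n$, that satisfy $\phi$.
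It can be used only if every free variable of $\phi$ is a finite-set variable or a branch variable.
Labels can be used everywhere.
Formulae without \U{} are just MSO formulae, since finiteness and being a branch are MSO-definable.

\subsection*{Types.}

Fix a number $q\geq1$ and a finite list of set parameters.
The \emph{$q$-type} of a tree or a context, with values of the parameters, is the set of MSO formulae of quantifier rank at most $q$ that hold in it.
A node parameter is regarded as a singleton, so it is empty in a part of the tree that does not contain the node.

\begin{fact}[composition \cite{She75}]\label{fact:composition}
There are finitely many $q$-types, they can be computed, and each is MSO-definable.
The $q$-types of contexts form a semigroup under concatenation.
Replacing a subtree or a context by one of the same $q$-type does not change the $q$-type of the whole tree.
\end{fact}

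\subsection*{Splits.}

A \emph{split} of height $h$ assigns to every node a \emph{level} in $\{1,\dots,h\}$.
A \emph{stretch} of level $j$ is a pair $(s,e)$ of nodes of level $j$ such that $s\le e$ and no node of $[s,e]$ has a greater level.
Its \emph{points} are the nodes of level $j$ in $[s,e]$, and its \emph{length} is the number of points.
Two of its points form a \emph{substretch}, and two consecutive points form a \emph{gap}.
The next two statements apply to trees of any branching.

\begin{fact}[Colcombet \cite{Col07}]\label{fact:split}
Let the edges of a tree be labeled by elements of a finite semigroup $M$, and let $\sigma(u,v)$ be the product of the labels between $u$ and $v$.
There is a split of height $|M|$ that is \emph{forward Ramseyan}: whenever $y<y'$ and $z<z'$ are points of one stretch,
\[
	\sigma(y,y')=\sigma(y,y')\,\sigma(z,z')\,.
\]
\end{fact}

\begin{lem}\label{lem:counting}
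Consider a finite path on which a split takes at most $h$ values, and on which at least $(2n+2)^h$ nodes are chosen.
The path contains a stretch with at least $n$ gaps $(y,y')$ such that $[y,y')$ contains a chosen node.
The same holds with $(y,y']$ in place of $[y,y')$.
\end{lem}

\begin{proof}
We use induction on $h$, the case $h=0$ being vacuous.
Cut the path just above every node of the greatest level.
All pieces except the first and the last have the form $[y,y')$ for gaps of a single stretch.
If fewer than $n$ of them contain chosen nodes, then some piece contains at least $2(2n+2)^{h-1}$ chosen nodes.
Remove from this piece its node of the greatest level, if any, and use the induction hypothesis.
For the second variant, cut just below the nodes of the greatest level.
\end{proof}

\section{Counter specifications}\label{sec:counters}

Let $C$ be a finite set of counters.
In a \emph{tree with counters}, the label of every node specifies for every $c\in C$ whether $c$ is incremented, reset, or left unchanged.
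Some resets are distinguished as \emph{cuts}, and the root cuts all counters.
The \emph{value} $\val_c(w)$ is the number of increments of $c$ in $(r,w]$, where $r$ is the last reset of $c$ above $w$.
The \emph{owner} $\own_c(w)$ is the last cut of $c$ above $w$.
Nodes with the same owner form a \emph{$c$-region}.
The tree is \emph{bounded} if, for every $c$, the function $\val_c$ is bounded on each $c$-region.
The bound may depend on the region.

A \emph{probe} is a pair $(w,c)$ of a node and a counter, and its value is $\val_c(w)$.
A \emph{probe formula} is an MSO formula $\alpha$ about a tuple of probes and a branch $\pi$, with the following property:
it remains true when a probe $(w,c)$ is replaced by $(w',c)$, where $w'\le w$ and $c$ is not reset in $(w',w]$.
We say that $\alpha$ is \emph{unbounded along} $\pi$ if for all $u\in\pi$ and $n\in\Nat$ it is satisfied by $\pi$ and some probes below $u$, all of value at least $n$.

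We also need a stronger, quantitative notion.
Let $\chi(\pi)$ be an MSO formula.
A tree is \emph{prompt} for $(\chi,\alpha)$ if there is a function $g\colon\Nat\to\Nat$ with the following property.
For every branch $\pi$ satisfying $\chi$ and every $u\in\pi$, the formula $\alpha$ is satisfied by $\pi$ and some probes such that for each of these probes $(w,c)$:
\begin{itemize}
\item the owner $x=\own_c(w)$ lies on $\pi$ below $u$, and $\val_c(w)\ge 2^{|x|}$;
\item $|w|\le g(|v|)$, where $v$ is the last node of $\pi$ above $w$.
\end{itemize}
In particular, $\alpha$ is then unbounded along every branch satisfying $\chi$.

A \emph{counter specification} $\Ss=(C,\Psi,\Ll)$ consists of counters $C$, an MSO sentence $\Psi$, and a finite set $\Ll$ of pairs $(\chi,\alpha)$.
A \emph{solution} of $\Ss$ is a bounded tree satisfying $\Psi$ in which, for every $(\chi,\alpha)\in\Ll$, the formula $\alpha$ is unbounded along every branch satisfying $\chi$.
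A solution is \emph{prompt} if it is prompt for every pair in $\Ll$.
The rest of this section is devoted to the following lemma.

\begin{lem}\label{lem:translation}
For every \logic{} sentence $\Phi$ one can construct a counter specification $\Ss$ such that every solution of $\Ss$ is an expansion of a model of $\Phi$, and every model of $\Phi$ has an expansion that is a prompt solution of $\Ss$.
\end{lem}

We pass from large sets to long stretches, then to stretches that approach a single branch, and finally to counters.

\subsection*{From sets to stretches.}

A formula about a tuple of stretches $\bar S=(S_1,\dots,S_k)$ and possibly other parameters is \emph{hereditary} if it remains true when the stretches are replaced by substretches.

\begin{lem}\label{lem:stretches}
For every MSO formula $\phi(\bar X,\bar Y)$ one can construct a number $h$, an MSO sentence $\rho$, and a hereditary MSO formula $\psi(\bar S,\bar Y)$, both about trees with a split of height $h$, with the following properties.
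Every tree has a split satisfying $\rho$.
If $\rho$ holds and $\bar Y$ consists of finite sets and branches, then $\U\bar X.\phi$ holds if and only if
\begin{equation}\label{eq:long}
	\text{for every $n$ there are stretches $\bar S$, all of length at least $n$, such that $\psi(\bar S,\bar Y)$.}
\end{equation}
\end{lem}

\begin{proof}
Let $q\ge1$ bound the quantifier rank of $\phi$.
A \emph{pattern} is a subset $p$ of the variables $\bar Y$.
Let $E_p(u,v)$ be the set of $q$-types that $T[u,v]$ can have when the variables in $p$ denote the spine, the other variables of $\bar Y$ are empty, and $\bar X$ are arbitrary finite subsets of the context.
Clearly $E_p(u,v)E_p(v,w)=E_p(u,w)$.
The sentence $\rho$ says that the split is forward Ramseyan for the tuple of all $E_p$.
Such a split exists by Fact~\ref{fact:split}.

The formula $\psi$ says that there are finite sets $\bar X$ satisfying $\phi$ such that, for every $i$, the set $X_i$ meets $T[y,y']$ for every gap $(y,y')$ of $S_i$.
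It is hereditary, and \eqref{eq:long} obviously implies $\U\bar X.\phi$.

For the converse, fix $\bar Y$ and $n\ge3$, and take large sets $\bar X$ satisfying $\phi$.
Below, ``many'' means a number that tends to infinity with $\min_i|X_i|$.
For every $i$ we walk down from the root, always to a child whose subtree contains at least as many elements of $X_i$ as the subtree of its sibling, until no element is left.
We choose those nodes $v$ of this path for which $X_i$ meets $T[v,v']$, where $v'$ is the next node.
One step decreases the number of remaining elements from $t$ to no less than $(t-1)/2$, so many nodes are chosen.

Let $K$ be the union of these paths, of the branches in $\bar Y$, and of the paths from the root to the elements of the finite sets in $\bar Y$.
Call a node of $K$ special if it has zero or two children in $K$, or belongs to a finite set in $\bar Y$.
The number of special nodes is bounded independently of $\bar X$.
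Hence on the $i$-th path there is an interval $[u_i,v_i)$ without special nodes and with many nodes chosen for $i$.
We can make these intervals pairwise disjoint.
Indeed, if several of them lie in the same maximal path without special nodes, we scan this path downwards, give the scanned part to the first $i$ that has collected a $1/k$ fraction of its chosen nodes, and continue with the other indices.
The context $T[u_i,v_i]$ meets $K$ only in its spine.
Thus these contexts are pairwise disjoint, and in each of them $\bar Y$ follows some pattern.
We modify $\bar X$ in each context separately, without changing its type.

Fix $i$, and let $p$ be the pattern in $T[u_i,v_i]$.
By Lemma~\ref{lem:counting}, $[u_i,v_i)$ contains a stretch with many gaps whose contexts meet $X_i$.
By Ramsey's theorem, among the upper ends of these gaps there are $z_1<\dots<z_n$ such that all contexts $T[z_a,z_b]$ have the same type $f$.
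Then $ff=f$, and $f$ says that $X_i$ is nonempty.

Let $y_0,\dots,y_r$ be all points of the stretch $S_i=(z_1,z_n)$, and let $E_l=E_p(y_{l-1},y_l)$.
By $\rho$ we have $E_lE_{l'}=E_l$ for all $l,l'$.
Therefore $f\in E_1\cdots E_r=E_1=E_1E_l$, so $f=a_lb_l$ for some $a_l\in E_1$ and $b_l\in E_l$.
Put
\[
	f_1=fa_2\,,\qquad f_l=b_lfa_{l+1}\quad(1<l<r)\,,\qquad f_r=b_rf\,.
\]
Then $f_l\in E_l$ and $f_1\cdots f_r=f$.
Every $f_l$ has $f$ as a factor, so it says that $X_i$ is nonempty.
We redefine $\bar X$ in the $l$-th gap so that this gap has type $f_l$.
After this is done for all $i$, the formula $\phi$ still holds by Fact~\ref{fact:composition}, and the new sets witness $\psi(\bar S,\bar Y)$.
\end{proof}

\subsection*{From many parameters to one branch.}

A hereditary formula $\psi(\bar S,\pi)$ is \emph{unbounded along} a branch $\pi$ if for all $u\in\pi$ and $n\in\Nat$ it is satisfied by $\pi$ and some stretches below $u$, all of length at least $n$.

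\begin{lem}\label{lem:local}
For every hereditary MSO formula $\psi(\bar S,\bar Y)$ one can construct hereditary MSO formulae $\psi_1,\dots,\psi_r$, each about a tuple of stretches and one branch, and an MSO formula $\delta(\bar Y)$ with additional predicates $P_1,\dots,P_r$ on branches, with the following property.
If $P_l(\pi)$ means that $\psi_l$ is unbounded along $\pi$, then $\delta(\bar Y)$ is equivalent to~\eqref{eq:long} whenever $\bar Y$ consists of finite sets and branches.
\end{lem}

\begin{proof}
Let $q\geq1$ bound the quantifier rank of $\psi$.
Consider a $q$-type $\sigma$ of a tree with a branch and with stretches $(S_i)_{i\in A}$, where $\emptyset\ne A\subseteq\{1,\dots,k\}$.
Let $\eta_\sigma$ be the hereditary formula saying that the given stretches are substretches of some stretches that, together with $\pi$, have type $\sigma$.
For $v\in\pi$, let $P_\sigma(v,\pi)$ mean that $\eta_\sigma$ is unbounded along $\pi$ in the tree $T\restr_v$.

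We claim that \eqref{eq:long} holds if and only if there are a partition $A_1,\dots,A_t$ of $\{1,\dots,k\}$, pairwise incomparable nodes $v_j$, branches $\pi_j\ni v_j$, and types $\sigma_j$ such that:
\begin{enumerate}
\item[(a)] inside $T\restr_{v_j}$, every parameter in $\bar Y$ is empty or coincides with $\pi_j$;
\item[(b)] for some $\bar S$ satisfying $\psi$, and for every $j$, the stretches $(S_i)_{i\in A_j}$ lie in $T\restr_{v_j}$ and, together with $\pi_j$, have type $\sigma_j$ there;
\item[(c)] $P_{\sigma_j}(v_j,\pi_j)$ holds for every $j$.
\end{enumerate}
If these conditions hold, (c) provides arbitrarily long stretches of type $\sigma_j$ in $T\restr_{v_j}$.
By (a) and Fact~\ref{fact:composition} they can replace those from (b).

Conversely, take a sequence of tuples satisfying $\psi$ whose lengths tend to infinity.
After passing to the lower half of every stretch, the depths of the upper ends also tend to infinity.
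On a subsequence, the upper ends of the $i$-th stretches converge to a branch, for every $i$.
Let $\pi_1,\dots,\pi_t$ be the distinct limits, and group the indices accordingly.
Choose $v_j\in\pi_j$ deep enough to be incomparable and to satisfy (a).
On a further subsequence the types $\sigma_j$ are constant, which gives (b) and (c).

Conditions (a) and (b) are expressible in MSO, so it remains to remove the argument $v$ from $P_\sigma(v,\pi)$.
Let $q'$ bound the quantifier rank of $\eta_\sigma$.
For $v,v'\in\pi$ write $v\sim v'$ if for some $u\in\pi$ the contexts $T[v,u]$ and $T[v',u]$, with marked spines, have the same $q'$-type.
The same then holds for all deeper $u\in\pi$.
Thus $\sim$ is an equivalence relation whose index is at most the number of $q'$-types.
If $v\sim v'$, then $\eta_\sigma$ has the same value in $T\restr_v$ and in $T\restr_{v'}$ for all stretches below such a node $u$.
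Hence $P_\sigma(v,\pi)$ is equivalent to $P_\sigma(v',\pi)$.

Let $z_d$ be the $d$-th among those nodes of $\pi$ that are minimal in their classes.
Let $\psi_{\sigma,d}$ say that $z_d$ exists, that the stretches lie below it, and that $\eta_\sigma$ holds in $T\restr_{z_d}$.
These are finitely many hereditary MSO formulae.
Now $P_\sigma(v,\pi)$ holds if and only if, for some $d$, we have $v\sim z_d$ and $\psi_{\sigma,d}$ is unbounded along $\pi$.
\end{proof}

\subsection*{From stretches to counters.}

\begin{lem}\label{lem:counters}
For every hereditary MSO formula $\psi(\bar S,\pi)$ about trees with a split, one can construct an MSO sentence $\rho'$, an MSO formula $\chi(\pi)$, and a probe formula $\alpha$, all about expansions of such trees with counters, such that:
\begin{enumerate}
\item in every bounded expansion satisfying $\rho'$, for every branch $\pi$,
\[
	\alpha\text{ is unbounded along }\pi\ \Longrightarrow\ \psi\text{ is unbounded along }\pi\ \Longrightarrow\ \chi(\pi)\,;
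\]
\item every tree with a split has a bounded expansion that satisfies $\rho'$ and is prompt for $(\chi,\alpha)$.
\end{enumerate}
\end{lem}

The idea is that a node $x$ represents the threshold $2^{|x|}$, and that counters owned by $x$ compare lengths of stretches with this threshold.
Only boundedly many thresholds can be maintained at a node.
We therefore abandon a threshold as soon as types can no longer distinguish it from an older one.

\begin{proof}
Let $h$ be the height of the split, and let $q\geq 1$ bound the quantifier rank of $\psi$.
A \emph{profile} is a triple consisting of one set of $q$-types of trees and two sets of $q$-types of contexts.
Let $m$ be the number of profiles.
Elements of $\{0,\dots,m\}$ are called \emph{colors}.
The counters are the pairs $(p,j)$ of a color $p$ and a level $j\le h$.
Besides counter actions, the label of every node contains a set of \emph{active} colors.
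The sentence $\rho'$ says the following.
\begin{itemize}
\item All counters of a color $p$ are cut in the same nodes. We write $\own_p(w)$ for their common owner.
\item A node that does not cut $p$ resets $(p,j)$ if its level is greater than $j$, and leaves it unchanged if its level is smaller.
If its level is $j$, it increments or resets $(p,j)$.
In the latter case the node is called a \emph{$p$-tick}.
\item The set $\Core(w)=\{\own_p(w)\mid p\text{ is active in }w\}$ contains the root.
For every child $w'$ of $w$ we have $\Core(w')\subseteq\Core(w)\cup\{w'\}$.
\end{itemize}
For $x\le w$, let $r_x(w)$ be the lowest element of $\Core(w)$ above $x$.
As $w$ moves down, $r_x(w)$ can only move up, so along a path it changes at most $|x|$ times.
A stretch $(s,e)$ below $x$ is \emph{$x$-long} if $r_x$ has a constant value $y$ on $[s,e]$, and two of its points are $p$-ticks for some color $p$ with $\own_p(e)=y$.

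The formula $\chi(\pi)$ says that for every $x\in\pi$ some tuple of $x$-long stretches satisfies $\psi(\bar S,\pi)$.
The formula $\alpha$, for probes $(w_i,(p_i,j_i))$, says that there are stretches $S_i=(s_i,e_i)$ of levels $j_i$ satisfying $\psi(\bar S,\pi)$, such that $t_i\le w_i\le e_i$ for some point $t_i$ of $S_i$ that is a $p_i$-tick.
Since $t_i$ resets $(p_i,j_i)$, this is a probe formula.

\medskip\noindent\emph{Proof of Item 1.}
The value of the $i$-th probe is at most the number of points of $S_i$ above $w_i$.
If $w_i$ is below $u$, all but at most $|u|$ of these points are below $u$.
As $\psi$ is hereditary, the first implication follows.

For the second, let $x\in\pi$.
Let $b$ bound the counter values in the finitely many regions whose owners are above $x$.
A sufficiently long stretch below $x$ has a substretch $(s,e)$ of length $2b+3$ on which $r_x$ has a constant value $y$.
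Take a color $p$ with $\own_p(e)=y$.
Among any $b+1$ consecutive points other than $y$ there is a $p$-tick, so the substretch is $x$-long.
By heredity, $\chi(\pi)$ holds.

\medskip\noindent\emph{The expansion for Item 2.}
Put $\theta(x)=2^{|x|}$.
A \emph{partial tuple} is a family of stretches $(S_i)_{i\in A}$ with $A\subseteq\{1,\dots,k\}$.
Choose depths $0=D_0<D_1<\cdots$ growing so fast that the following holds for all $n$.
\begin{enumerate}
\item[($*$)] Let $|v|\le D_{n+1}$ and $L\le3\cdot2^{D_n}$.
If $T\restr_v$ has some $q$-type with a partial tuple of stretches of length at least $L$, then it has this type with such a partial tuple lying at depths smaller than $D_{n+2}$.
\end{enumerate}
This is possible, because for every $n$ there are only finitely many requirements.
Nodes at the depths $D_n$ are called \emph{gates}.
For gates $x\le u$ with $u\neq\epsilon$, the \emph{profile of $x$ at $u$} is $(I,O_1,O_6)$, where
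\begin{itemize}
\item $I$ is the set of $q$-types of $T\restr_u$ with a partial tuple of stretches of length at least $\theta(x)$, and with $\pi$ empty;
\item $O_a$ is the set of $q$-types of $T[\epsilon,u]$ with a full tuple of stretches below $x$ of length at least $a\cdot\theta(x)$, and with $\pi$ equal to the spine.
\end{itemize}
All three sets can only shrink when $x$ moves down.
Hence, if two gates have the same profile at $u$, so do all gates between them.

We put $\Core(\epsilon)=\{\epsilon\}$, and we change $\Core$ only in gates.
Let $u$ be a gate, and let $u^-$ be the preceding gate.
The \emph{candidates} at $u$ are the elements of $\Core(u^-)\cup\{u\}$.
For every profile occurring among them, $\Core(u)$ contains the highest candidate with this profile at $u$.
The other candidates are \emph{rejected}.
Thus $|\Core(u)|\le m$, and the root is never rejected.

The root cuts all colors and is given color $0$.
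Every other gate $u$ is given a color different from the colors of the elements of $\Core(u^-)$, and cuts this color.
There are no other cuts.
The active colors in $w$ are the colors of the elements of $\Core(w)$.
This is consistent with the definition of $\Core$ in $\rho'$, and we have the following property.
\begin{enumerate}
\item[($**$)] If $x\in\Core(u)$ and $|u|=D_n$, then $x$ owns its color in all nodes below $u$ of depth smaller than $D_{n+2}$.
\end{enumerate}
Finally, a node $w$ of level $j$ that does not cut $p$ is made a $p$-tick exactly when the value of $(p,j)$ in its parent is $\theta(\own_p(w))$.
The resulting expansion is bounded and satisfies $\rho'$.
On a stretch on which $y$ owns $p$, there are exactly $\theta(y)$ points between consecutive $p$-ticks.

It remains to prove promptness.
Fix a branch $\pi$ satisfying $\chi$.
Call a gate of $\pi$ a \emph{survivor} if it is never rejected along $\pi$.
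The root is a survivor, and there are at most $m$ survivors.
Let $z$ be the lowest one.

\medskip\noindent\emph{Step 1. There are arbitrarily deep gates $x\le u$ on $\pi$ such that $x\in\Core(w)$ for all $w\in[x,u)$, and $x$ has the same profile at $u$ as $z$.}

Given $d\ge|z|$, take a gate $u_1\in\pi$ deeper than $d$ by which all non-survivors of depth at most $d$ have been rejected.
Let $x$ be the highest non-survivor in $\Core(u_1)$, or the next gate after $u_1$ if there is none.
Then $|x|>d$, and $x$ is rejected at some gate $u\in\pi$.
The candidates at $u$ strictly above $x$ are exactly the survivors.
So $x$ has the same profile at $u$ as some survivor, and hence as $z$, which lies between them.

\medskip\noindent\emph{Step 2. Some stretches below $z$, of length at least $\theta(z)$, satisfy $\psi(\bar S,\pi)$.}

Start with $z$-long stretches given by $\chi(\pi)$.
Each has length at least $\theta(y)$, where $y$ is the value of $r_z$ on it.
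Call a node $v>z$ a \emph{handover} if $r_z(v)\ne r_z(v')$, where $v'$ is the parent of $v$.
A handover is a gate.
It does not lie on $\pi$, because $z$ is a survivor.
At $v$ the candidate $r_z(v')$ is rejected, and $r_z(v)$ is the lowest candidate above it that is not rejected.
Hence these two gates have the same profile at $v$.
None of our stretches has only one end in $T\restr_v$, since $r_z$ is constant on each of them.

We process, from the bottom up, the finitely many handovers lying above our initial stretches.
When $v$ is processed, the stretches inside $T\restr_v$ have length at least $\theta(r_z(v))$.
By equality of the sets $I$, we can replace them by a partial tuple of the same type in $T\restr_v$, with lengths at least $\theta(r_z(v'))$.
This preserves $\psi$, and it provides the lengths needed at the next handover above.
When all handovers are processed, all lengths are at least $\theta(z)$.

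\medskip\noindent\emph{Step 3. Construction of probes.}

Take $x\le u$ from Step~1, so deep that the stretches from Step~2 lie in $T[\epsilon,u]$.
By equality of the sets $O_1$, some stretches below $x$ of length at least $\theta(x)$ satisfy $\psi$.
Thus $\psi$ is unbounded along $\pi$.
In particular, it is satisfied by stretches below $z$ of length at least $6\theta(z)$.
We repeat the argument with $O_6$.
For all sufficiently deep $x\le u$ from Step~1 we obtain stretches below $x$, lying in $T[\epsilon,u]$, of length at least $6\theta(x)$, and satisfying $\psi$.

We pass to substretches of length at least $3\theta(x)$, each contained in $\pi$ or disjoint from $\pi$.
A stretch of the second kind lies in a subtree $T\restr_v$, where $v\notin\pi$ has its parent $v'$ in $[x,u)$.
Let $D_n\le|v'|<D_{n+1}$; then $|x|\le D_n$.
Using ($*$), we replace the stretches in each such subtree by stretches at depths smaller than $D_{n+2}$.
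By ($**$), the gate $x$ now owns its color $p$ on all the stretches.

Every stretch has at least $3\theta(x)\ge2\theta(x)+3$ points, so it contains two $p$-ticks.
The point preceding the second of them gives a probe with owner $x$ and value $\theta(x)$.
These probes satisfy $\alpha$.
They witness promptness for the function $g$ defined by $g(d)=D_{n+2}$ for $D_n\le d<D_{n+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:translation}]
Take an innermost subformula $\U\bar X.\phi$ of $\Phi$.
Apply Lemma~\ref{lem:stretches} to $\phi$, then Lemma~\ref{lem:local} to the resulting formula $\psi$, and then Lemma~\ref{lem:counters} to every $\psi_l$, each time with fresh labels and counters.
Add $\rho$ and all the sentences $\rho'_l$ as conjuncts to $\Psi$, and add the pairs $(\chi_l,\alpha_l)$ to $\Ll$.
Replace the subformula by $\delta$, with $\chi_l$ substituted for $P_l$.
This introduces no new free variables, so the sentence remains in \logic.
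Repeat until no \U{} is left, and add the resulting MSO sentence to $\Psi$.

In every bounded tree that satisfies the added sentences $\rho,\rho'_l$ and the conditions from $\Ll$, the three statements in Item~1 of Lemma~\ref{lem:counters} are equivalent.
In such a tree all the replacements preserve truth values.
Hence every solution satisfies $\Phi$.
Conversely, we expand a model of $\Phi$ step by step, using Lemma~\ref{lem:stretches} and Item~2 of Lemma~\ref{lem:counters}.
Later expansions do not affect earlier counters, so we obtain a prompt solution.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section we prove the following lemma.

\begin{lem}\label{lem:main}
There is an algorithm that, given a counter specification $\Ss$, either outputs a scheme of order at most $3$ generating a solution of $\Ss$, or correctly reports that $\Ss$ has no prompt solution.
\end{lem}

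Theorem~\ref{thm:main} follows by running this algorithm on the specification from Lemma~\ref{lem:translation}.
In the first case we erase the additional components of labels from the scheme, and it then generates a model of $\Phi$.
In the second case $\Phi$ has no model.

Fix $\Ss=(C,\Psi,\Ll)$.
We first replace the counters by the weights of a single split.
We then show that a scheme can compare certain weights with each other.
Finally, we write an MSO sentence that uses these comparisons to enforce $\Ss$.

\subsection*{Schedules.}

Let $\ev(u,v]$ be the set of events ``$c$ is incremented'' and ``$c$ is reset'' that occur in $(u,v]$.
Sets of events form a semigroup under union, of size $H=4^{|C|}$.
A split is forward Ramseyan for this semigroup exactly when, in every stretch, all gaps have the same set of events.

Consider a split $\mu$ of height $N=2H+1$.
From now on, levels and stretches refer to $\mu$.
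The \emph{weight} $\wt(w)$ is the greatest length of a stretch ending in $w$.
Nodes of level greater than $H$ are called \emph{boundaries}.
The \emph{anchor} $w^\circ$ of a boundary $w\ne\epsilon$ is the preceding boundary; for other nodes $w^\circ=w$.
We call $\mu$ a \emph{schedule} if
\begin{itemize}
\item the root is the only node of level $N$, and every branch has infinitely many boundaries;
\item in every stretch, all gaps $(y,y')$ have the same set $\ev(y^\circ,y'^\circ]$.
\end{itemize}
A node is \emph{$c$-relevant} if it is the lower end of a gap for which this set contains an increment of $c$ and no reset of $c$.

Thus the levels of boundaries react to events with a delay.
We need the delay for Item~3 below.

\begin{lem}\label{lem:schedule}
There is a polynomial $F$ such that the following holds in every tree with counters $C$.
\begin{enumerate}
\item For every schedule, if $w$ is $c$-relevant, then $\val_c(w^\circ)\ge\wt(w)-1$.
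\item For every schedule and $n\geq1$, if $\val_c(e)\ge F(n)$, then there is a $c$-relevant node $w\le e$ such that $\wt(w)\ge n$ and $c$ is not reset in $(w^\circ,e]$.
\item For all depths $0=B_0<B_1<\cdots$ there is a schedule whose boundaries are the nodes at these depths, and in which the level of a boundary $w\ne\epsilon$ depends only on $w^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
For Item~1, each of the $\wt(w)-1$ gaps preceding $w$ contributes an increment and no reset.

For Item~2, put $K=(2n+2)^H$ and $F(n)=K(K+3)$.
Let $r$ be the last reset of $c$ above $e$.
The boundaries $u_0<\dots<u_t$ in $[r,e]$, if there are any, cut $(r,e]$ into pieces $(r,u_0],(u_0,u_1],\dots,(u_t,e]$.
If some piece has more than $K$ increments, we remove its boundary and apply Lemma~\ref{lem:counting}, choosing the nodes that increment $c$.
Otherwise at least $K+3$ pieces contain an increment, and at least $K$ of them have the form $(u_{l-2},u_{l-1}]$ with $2\le l\le t$.
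We choose the corresponding nodes $u_l$, and apply Lemma~\ref{lem:counting} to the path $u_1,\dots,u_t$ in the tree of boundaries.
In both cases we get a stretch with $n$ gaps $(y,y')$ for which $(y^\circ,y'^\circ]$ contains an increment and is included in $(r,e]$.
The last point of this stretch is the required node.

For Item~3, let $s$ be a forward Ramseyan split of the tree for $\ev$.
Let $s'$ be such a split of the tree of boundaries, where the edge leading to $w$ is labeled by $\ev(w^\circ,w]$.
Both have height $H$, by Fact~\ref{fact:split}.
Put $\mu(\epsilon)=N$, put $\mu(w)=H+s'(w^\circ)$ for the other boundaries, and put $\mu(w)=s(w)$ for the remaining nodes.
\end{proof}

\subsection*{Comparing weights by a scheme.}

Let $\mu$ be any split of height $N$, and let $m=2|C|+1$.
Let $\cnt_j(w)$ be the number of nodes $v\le w$ of level $j$ such that $(v,w]$ has no node of level greater than $j$.
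Thus $\wt(w)=\cnt_{\mu(w)}(w)$.
A node $w$ is \emph{free} if $\wt(w)>\cnt_j(w)$ for all $j>\mu(w)$.
In a stretch, all points after a free point are free.

A \emph{marking} assigns to every node $w$ a set $\Mark(w)$ of nodes above $w$, called marks.
This set is obtained from the set of the parent (from $\emptyset$, in the root) as follows.
First, all marks of level smaller than $\mu(w)$ are discarded.
Next, if $w$ is free, then $w$ is added, and some marks of level $\mu(w)$ are discarded so that at most $m$ marks of this level remain.
The choice is described by an \emph{instruction} $I\subseteq\{1,\dots,m+1\}$ with $|I|\le m$: the $i$-th mark of level $\mu(w)$, counting from the top, is retained when $i\in I$.

The \emph{record} of $w$ consists of
\begin{itemize}
\item the level $\mu(w)$,
\item the instruction used in $w$, or $\bot$ if $w$ is not free, and
\item the number of marks $y\in\Mark(w)$ with $\wt(y)\le\wt(w)$.
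\end{itemize}
There are finitely many possible records.
A tree whose labels contain such triples is \emph{correct} if these triples are the records of some split with a marking.

Since marks are free nodes, the weights of the elements of $\Mark(w)$ increase from the top down.
Hence in correct trees MSO can express that $y\in\Mark(w)$ and, for such $y$, that $\wt(y)\le\wt(w)$.
We do not express correctness itself in MSO.

For a node $y$ and a level $J$, a \emph{$J$-exit} of $y$ is a minimal node $v>y$ of level greater than $J$.
A correct tree is \emph{uniform} if, for all $y$ and $J$, there are only finitely many different subtrees rooted in $J$-exits of $y$, even when every node is additionally labeled by its weight.

\begin{lem}\label{lem:scheme}
It is decidable whether a given MSO sentence $\Theta$ holds in some correct tree.
If it does, one can construct a scheme of order at most $3$ generating a uniform correct tree that satisfies $\Theta$.
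\end{lem}

\begin{proof}
We describe a machine that computes records along a path.
A \emph{letter of level $j$} is a pair $(j,I)$, where $I$ is an instruction.
For a tuple of words $(\rho_N,\dots,\rho_1)$, the \emph{ruler of level $j$} is the longest of the words $\rho_N,\dots,\rho_{j+1}$; for $j=N$ it is empty.
The tuple is a \emph{configuration} if every $\rho_j$ is either a prefix of its ruler, or its ruler followed by letters of level $j$.
Any two words of a configuration are comparable in the prefix order, so rulers are well defined.

A \emph{move of level $j$} empties $\rho_{j-1},\dots,\rho_1$ and appends one letter to $\rho_j$, so that the result is a configuration.
If $\rho_j$ is shorter than its ruler, this letter is copied from the ruler.
Otherwise it is an arbitrary letter of level $j$, and the move is called free.

Follow a path in a correct tree, starting from the configuration of empty words.
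In every node $w$ make a move of level $\mu(w)$, using the instruction of $w$ if the move is free.
By induction, after this move:
\begin{itemize}
\item $|\rho_j|=\cnt_j(w)$ for all $j$, and the move was free if and only if $w$ is free;
\item the letters of level $j$ in $\rho_j$ contain the instructions of the free nodes counted by $\cnt_j(w)$, where the node of weight $t$ corresponds to position $t$.
\end{itemize}
For $j=\mu(w)$, the longest of $\rho_N,\dots,\rho_j$ contains the letters of level $i$ of $\rho_i$, in their original positions, for all $i\ge j$.
Call a position of this word \emph{surviving} if the mark added there is retained by its own instruction and by all later instructions of the same level.
This is an MSO property of the position.
The last component of the record of $w$ is the number of surviving positions not greater than $|\rho_j|$.

In this way every move has a record, and different moves from one configuration have different records.
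A tree is correct if and only if every path from the root carries the records of a sequence of moves from the initial configuration.

Let $\mathcal A$ be a nondeterministic parity automaton equivalent to $\Theta$, with states $q_1,\dots,q_s$.
Consider the following scheme, where $r$ has sort $\otyp\to\otyp\to\otyp$, the variables $y,z$ have sort $\otyp$, the index $j$ ranges over $\{1,\dots,N\}$, and $a$ ranges over letters:
\begin{align*}
	\mathit{Start}&\to F_N\,E\,, &
	F_j\,r&\to\mathsf{start}_j\langle F_{j-1}\,r,\ r\,(F_{j-1}\,r)\,(G_j\,r)\rangle\,,\\
	E\,y\,z&\to z\,, &
	G_j\,r&\to\mathsf{or}\langle K_{a_1},\dots,K_{a_t}\rangle\,,\\
	X_a\,r\,y\,z&\to r\,y\,(a\langle y,z\rangle)\,, &
	F_0\,r&\to\mathsf{conf}\langle q_1\langle\rangle,\dots,q_s\langle\rangle\rangle\,.
\end{align*}
In the rule for $G_j$, the letters $a_1,\dots,a_t$ are all letters of level $j$, and
\[
	K_a=a\langle F_{j-1}\,(X_a\,r),\ G_j\,(X_a\,r)\rangle\,.
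\]
This scheme has order $2$.
Let $T_0$ be the generated tree.

A word $b_1\cdots b_l$ is represented by the function that maps $y,z$ to $b_1\langle y,\dots b_l\langle y,z\rangle\dots\rangle$.
Thus $E$ represents the empty word, $X_a$ appends $a$, and the argument of $F_j$ represents the ruler of level $j$.
The $\mathsf{conf}$-nodes of $T_0$ correspond bijectively to configurations.
For $j=N,\dots,1$, the path to such a node visits $\mathsf{start}_j$, then reads $\rho_j$ by going to second children and through $\mathsf{or}$-nodes, and then turns to a first child.

A move of level $j$ is performed as follows.
We go up to the last node of the $j$-th part of this path, and go to its second child.
If this is an $\mathsf{or}$-node, the move is free, and we continue to one of its children.
From the letter so reached we descend along first children to a $\mathsf{conf}$-node.
The longest of $\rho_N,\dots,\rho_j$ after the move is written from $\mathsf{start}_j$ to the new letter if the move is free, and from $\mathsf{start}_j$ to the first $\mathsf{or}$-node otherwise.
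Hence moves and their records are MSO-definable in $T_0$.

The leaves of $T_0$ correspond to pairs of a configuration and a state of $\mathcal A$.
On these pairs we play the usual emptiness game.
The first player picks a transition of $\mathcal A$ from the current state, whose input label has to contain the record of a move from the current configuration.
This move is made, and the second player picks a direction, which determines the next state.
The first player wins the infinite plays that satisfy the parity condition, and loses if she has no transition to pick.
She wins from the initial position if and only if $\mathcal A$ accepts some correct tree.
In that case she has a positional winning strategy~\cite{EJ91}.

A positional strategy is a partial labeling of the leaves of $T_0$ by transitions.
Being winning from the initial position is a $\mu$-calculus property of a graph that is MSO-definable from this labeling, so it is an MSO property.
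By Fact~\ref{fact:selection} we can decide whether a winning labeling exists.
If so, we obtain a scheme of order $2$ generating $T_0$ with such a labeling.
Consider the graph of positions reachable under this strategy, where each position is labeled by the input label of the selected transition.
Its unfolding is a correct tree accepted by $\mathcal A$.
By Fact~\ref{fact:unfolding} it is generated by a scheme of order $3$.

It remains to check uniformity.
Since the strategy is positional, the subtree at a node $v$, together with its weights, is determined by the transition used in $v$ and the configuration after $v$.
If $v$ is a $J$-exit of $y$, then just before $v$ the words $\rho_N,\dots,\rho_{J+1}$ are the same as just after $y$, and the move in $v$ empties all the other words.
So for fixed $y$ and $J$ there are finitely many possibilities.
\end{proof}

\subsection*{The MSO sentence.}

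We expand trees over the alphabet of $\Ss$ by records and by one bit for every counter.
For a branch $\pi$, let $J(\pi)$ be the greatest level occurring on $\pi$ infinitely often.
Let $\Theta$ be an MSO sentence that, in correct trees, says the following.
\begin{enumerate}
\item[($\Theta1$)] The sentence $\Psi$ holds, $\mu$ is a schedule, and the bit of each counter $c$ is set exactly in the $c$-relevant nodes.
\item[($\Theta2$)] Let $\pi$ be a branch on which a counter $c$ is cut finitely often.
Call a node an \emph{obstacle} if it cuts $c$ or has level greater than $J(\pi)$.
Then there is $y\in\pi$, with no obstacle on $\pi$ strictly below it, such that every $c$-relevant node $w\ge y$ with no obstacle in $(y,w]$ satisfies $y\in\Mark(w)$ and $\wt(w)<\wt(y)$.
\item[($\Theta3$)] Let $(\chi,\alpha)\in\Ll$, let $\pi$ satisfy $\chi$, and let $u\in\pi$.
Then $\alpha$ is satisfied by $\pi$ and some probes $(w_i^\circ,c_i)$ below $u$, where every $w_i$ is $c_i$-relevant, and has a mark $y_i\in\Mark(w_i)$ of level $J(\pi)$ that lies on $\pi$ below $u$ and satisfies $\wt(y_i)\le\wt(w_i)$.
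\end{enumerate}

In the next two proofs, the \emph{final points} of a branch $\pi$ are its nodes of level $J(\pi)$ that lie below all its nodes of greater levels.
Any two of them form a stretch.
Their weights tend to infinity, and almost all of them are free.

\begin{lem}\label{lem:complete}
Every prompt solution of $\Ss$ has a correct expansion satisfying $\Theta$.
\end{lem}

\begin{proof}
Let $g$ witness promptness for all pairs in $\Ll$.
Choose depths $0=B_0<B_1<\cdots$ such that $g(d)<B_{n+2}$ whenever $d<B_{n+1}$.
Take the schedule from Item~3 of Lemma~\ref{lem:schedule}, and set the bits as required by ($\Theta1$).

In a $c$-region $R$, only finitely many nodes have their anchor outside $R$.
So by boundedness and Item~1 of Lemma~\ref{lem:schedule}, the weights of the $c$-relevant nodes of $R$ are bounded by some number $b(c,R)$.

We now define the marking.
Let $w$ be a free node, and consider the free nodes $y$ for which $(y,w)$ is a stretch.
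Of these we retain
\begin{enumerate}
\item[(i)] the node $w$ itself;
\item[(ii)] for every $c$, the highest $y$ that lies in the $c$-region $R$ of $w$ and has $\wt(y)>b(c,R)$, if it exists;
\item[(iii)] for every $c$, the lowest $y$ with $y\le\own_c(w)$, if it exists.
\end{enumerate}
These are at most $m$ nodes.
We check that each such $y\ne w$ is still available, that is, was retained in the preceding point $w^-$.
If $y=w^-$, this holds by (i).
Otherwise $w^-$ lies in the $c$-region of $w$, and $y$ satisfies the same condition (ii) or (iii) for $w^-$.
Thus we have defined a marking, and hence a correct expansion.

For ($\Theta2$), let $R$ be the $c$-region containing almost all of $\pi$.
Let $y$ be the highest free final point of $\pi$ that lies in $R$ and has weight greater than $b(c,R)$.
If $w\ge y$ and there is no obstacle in $(y,w]$, then $y$ is retained by (ii) in all nodes of level $J(\pi)$ in $[y,w]$.
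Hence $y\in\Mark(w)$.
If moreover $w$ is $c$-relevant, then $\wt(w)\le b(c,R)<\wt(y)$.

For ($\Theta3$), put $J=J(\pi)$; note that $J>H$.
Moving $u$ down, we may assume that $u$ is a free final point of $\pi$, and that $2^d\ge F(d+1)$ for all $d\ge|u|$.
Promptness gives probes $(e_i,c_i)$ satisfying $\alpha$, with owners $x_i\in\pi$ below $u$, and with values at least $2^{|x_i|}$.
By Item~2 of Lemma~\ref{lem:schedule} there are $c_i$-relevant nodes $w_i\le e_i$ such that $\wt(w_i)\ge|x_i|+1$ and $c_i$ is not reset in $(w_i^\circ,e_i]$.
Then $x_i\le w_i^\circ$, and the probes $(w_i^\circ,c_i)$ satisfy $\alpha$.

Let $y_i$ be the lowest node of level $J$ above $x_i$.
It is a free final point below $u$, and $\wt(y_i)\le|x_i|+1\le\wt(w_i)$.
It remains to show that $y_i\in\Mark(w_i)$.

We first check that no node of $(y_i,e_i]$ has level greater than $J$.
This is clear for nodes of $\pi$.
Let $v$ be the last node of $\pi$ above $e_i$, and let $B_n\le|v|<B_{n+1}$.
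By promptness $|e_i|<B_{n+2}$, so a boundary in $(v,e_i]$ has depth $B_{n+1}$.
It has the same anchor, and hence the same level, as the boundary of $\pi$ at this depth.
This level is at most $J$.
All other nodes of $(v,e_i]$ have level at most $H$.

Now $y_i$ is retained in $y_i$ by (i).
All nodes of level $J$ in $(y_i,w_i]$ lie in the $c_i$-region owned by $x_i$, so they retain $y_i$ by (iii).
\end{proof}

Condition ($\Theta2$) says nothing about nodes behind an exit, because the mark $y$ is lost there.
For these nodes we use uniformity.

\begin{lem}\label{lem:sound}
Every uniform correct tree satisfying $\Theta$ is an expansion of a solution of $\Ss$.
\end{lem}

\begin{proof}
The sentence $\Psi$ holds by ($\Theta1$).
Let $(\chi,\alpha)\in\Ll$, let $\pi$ satisfy $\chi$, and let $n\in\Nat$.
If $u\in\pi$ is deep enough, then the marks $y_i$ in ($\Theta3$) are final points of weight greater than $n$.
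By Item~1 of Lemma~\ref{lem:schedule}, the probes $(w_i^\circ,c_i)$ then have values at least $n$.
Thus $\alpha$ is unbounded along $\pi$.

It remains to prove that the tree is bounded.
Fix a counter $c$.
Let $W(v)$ be the set of $c$-relevant nodes $w\ge v$ such that $c$ is not cut in $(v,w]$.
Call $v$ \emph{bad} if the weights in $W(v)$ are unbounded.
By Item~2 of Lemma~\ref{lem:schedule}, if $\val_c$ is unbounded on a region, then the owner of this region is bad.
So suppose, for a contradiction, that bad nodes exist.

Write $v\leadsto v'$ if $v<v'$, the node $v'$ is bad, and $c$ is not cut in $(v,v']$.
This relation is transitive, and it implies that all nodes of $[v,v']$ are bad.
A branch $\pi\ni v$ is \emph{bad for $v$} if $v\leadsto v'$ for all $v'\in\pi$ strictly below $v$.
Every bad node $v$ has a child $v'$ with $v\leadsto v'$, and hence has a bad branch.
Let $J(v)$ be the maximum of $J(\pi)$ over branches $\pi$ bad for $v$.
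If $v\leadsto v'$, then every branch bad for $v'$ is bad for $v$, so $J(v')\le J(v)$.
Let $J$ be the minimum of $J(v)$ over all bad nodes $v$.

We claim that for every bad $v$ with $J(v)=J$ there is a node $v'$ of level greater than $J$ such that $v\leadsto v'$.
Take a branch $\pi$ bad for $v$ with $J(\pi)=J$, and take $y$ from ($\Theta2$).
Let $y'$ be the lower of the nodes $y$ and $v$; it is bad.
By ($\Theta2$), the elements of $W(y')$ that are not below a $J$-exit of $y'$ have weight smaller than $\wt(y)$.
Every other element of $W(y')$ belongs to $W(v')$ for a $J$-exit $v'$ of $y'$ such that $c$ is not cut in $(y',v']$.
The supremum of the weights in $W(v')$ is determined by the labels and weights in the subtree at $v'$.
By uniformity, these suprema take finitely many values.
As $y'$ is bad, one of them is infinite, which proves the claim.

By minimality of $J$, the node $v'$ from the claim again satisfies $J(v')=J$.
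We can therefore build a sequence $v_0\leadsto v_1\leadsto\cdots$ with $J(v_0)=J$, in which $v_1,v_2,\dots$ have levels greater than $J$.
The branch $\pi$ through these nodes is bad for $v_0$, and $J(\pi)>J$.
This contradicts $J(v_0)=J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We apply Lemma~\ref{lem:scheme} to $\Theta$.
If no correct tree satisfies $\Theta$, then by Lemma~\ref{lem:complete} there is no prompt solution.
Otherwise we obtain a scheme of order at most $3$ generating a uniform correct tree that satisfies $\Theta$.
By Lemma~\ref{lem:sound}, after erasing the records and the bits it generates a solution.
\end{proof}

\section{Extensions}\label{sec:ext}

Theorem~\ref{thm:main} shows that \logic{} cannot tell the class of all trees from the class of trees generated at order $3$.

\begin{cor}
An \logic{} sentence holds in all trees if and only if it holds in all trees generated by schemes of order at most $3$.
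For every tree $T$ and every finite set of sentences, some scheme of order at most $3$ generates a tree that agrees with $T$ on these sentences.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the negation of the sentence, and, respectively, to the conjunction of those sentences and negated sentences that hold in $T$.
\end{proof}

Outermost existential quantifiers need not obey the restriction on the parameters of \U, because the quantified sets can be stored in labels.
This gives a selection theorem over regular trees.

\begin{cor}
Let $T$ be a regular tree.
Let $\phi(Z_1,\dots,Z_k)$ be a formula that obeys the syntax of \logic, except that the set variables $Z_i$ may also be parameters of \U.
It is decidable whether some sets satisfy $\phi$ in $T$.
If so, one can construct a scheme of order at most $3$ generating $T$ with some such sets marked.
\end{cor}

\begin{proof}
Treat the sets $Z_i$ as components of labels, and add an MSO sentence saying that the remaining component forms the tree $T$.
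\end{proof}

Next, consider Church's synthesis problem.
In every round one player picks a letter from a finite alphabet $\Sigma$, and then her opponent picks a bit.
She wins if the resulting word over $\Sigma\times\{0,1\}$ satisfies a given sentence.
Her strategies are exactly the trees over $\Sigma$.
For WMSO+\U{} winning conditions, the existence of a winning strategy was shown to be decidable by Bojańczyk~\cite{Boj14}.
We can also implement the strategy, which gives an analogue of the Büchi--Landweber theorem.

\begin{cor}
Let the winning condition be a sentence of WMSO+\U{} over infinite words, possibly with \U{} over tuples.
It is decidable whether the first player has a winning strategy.
If so, one can construct a scheme of order at most $3$ generating a winning strategy.
\end{cor}

\begin{proof}
A tree is a winning strategy when the play along every branch $\pi$ satisfies the condition.
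We relativize all quantifiers of the condition to subsets of $\pi$.
The parameters of every \U{} are then finite sets and $\pi$, so Theorem~\ref{thm:main} applies.
\end{proof}

By the equivalence of schemes and collapsible pushdown automata~\cite{HMOS08}, such a strategy can be executed by a deterministic collapsible pushdown automaton of order $3$.

Order $1$ is not enough for Theorem~\ref{thm:main}.
In a tree generated at order $1$, the labels of the leftmost branch are produced by a deterministic pushdown automaton without input~\cite{KNU02}.
Its run has infinitely many moments after which the stack never becomes shorter.
Two such moments with the same state and the same top symbol yield a period of the output.
So the leftmost branch is ultimately periodic, and the sentence about $a^{n_1}ba^{n_2}b\cdots$ from the introduction has no model of order $1$.
The optimal order is therefore $2$ or $3$, and we leave open which.

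Finally, our algorithm is nonelementary, as is every algorithm for MSO satisfiability.
It constructs a scheme, and does not address model checking of a given higher-order scheme against sentences with branch parameters.

\end{document}
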